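# A trace formula for the critical polynomial of two-dimensional Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobsen and Scullard expressed the critical polynomial of the $q$-state Potts model as a difference of two restricted partition functions on a torus. We prove that it is exactly a difference of two traces, for every finite basis and all complex couplings. For an $n\times n$ basis the two matrices have dimension $\frac12\binom{2n}{n}$. This lowers the number of stored states from order $16^n$, the previous best, to order $4^n$. The matrices are those of Jacobsen's eigenvalue method, which was derived for infinitely long bases and positive couplings.

We draw three consequences. The critical polynomial vanishes for Baxter's $Z$-invariant weights, which proves its observed factorisation on the square, checkerboard, triangular and hexagonal lattices, including the antiferromagnetic factor. For $q\ge1$, its positive root converges to that of the eigenvalue method exponentially fast in the length of the basis. Finally, on wide cylinders of the square and $(4,8^2)$ lattices, the eigenvalue criterion holds exactly along a vertical segment at each even Beraha number $B_4,B_6,\dots$.

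## 1. Introduction

On a graph with vertex set $V$ and edge set $E$, the partition function of the Potts model can be written as [1]

$$Z=\sum_{A\subseteq E}v^{|A|}q^{k(A)},\tag{1}$$

where $k(A)$ counts the clusters of $(V,A)$ and $v=e^K-1$. The critical manifold is known on only a few lattices. On the square lattice it contains the self-dual and antiferromagnetic curves [2, 3]

$$(v^2-q)(v^2+4v+q)=0.\tag{2}$$

For unsolved lattices, such as the kagome, $(4,8^2)$ and $(3,12^2)$ lattices, the most precise estimates come from the critical polynomial of Jacobsen and Scullard [4]. It is attached to a basis $B$, a finite piece of the lattice wrapped on a torus. The main result of [5] is the expression

$$P_B(q,v)=W(2D;B)-q\,W(0D;B),\tag{3}$$

whose two terms collect the configurations that wrap the torus in both directions and in neither.

For an $n\times n$ basis, the transfer matrix of [5] has of order $256^n$ states, ignoring powers of $n$. Jacobsen [6] reduced this to $16^n$ by keeping two time slices in the periodic Temperley–Lieb algebra. He then argued [7] that for $v>0$ and an $n\times m$ basis with $m\to\infty$, the condition $P_B=0$ becomes an equality between the largest eigenvalues of two matrices $\mathsf T_{\rm open}$ and $\mathsf T_{\rm closed}$. These need only one time slice, and hence $4^n$ states. This eigenvalue method has produced very precise thresholds [8], but it does not give the polynomial of a finite basis, such as those used for the phase diagrams in [9].

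We show that the same two sectors give every critical polynomial exactly. If $\mathsf T$ builds the whole basis, then

$$P_B=q^{|V|/2}\left(\operatorname{tr}\mathsf T_{\rm open}-\operatorname{tr}\mathsf T_{\rm closed}\right).\tag{4}$$

No limit or positivity is needed, and all other sectors cancel. Besides reducing the state space, (4) lets us prove statements suggested by the computations of [4–7]. They concern the factorisation on solvable lattices, the approach to the cylinder limit, and the vertical rays in the antiferromagnetic region.

The closest earlier result is that of Richard and Jacobsen [10]. For the square lattice at even Beraha numbers, they identified a difference of height-model partition functions with a combination of cluster partition functions proportional to (3). Their identity and (4) are both cases of Theorem 1 below. Known trace decompositions of the full torus partition function [11, 12] involve sectors with every number of through-lines. The modules we use come from [13, 14], and the cancellation mechanism is that of the Witten index [15].

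Section 2 puts $P_B$ in loop form and section 3 proves (4). Section 4 treats the computational cost, the solvable lattices and the ferromagnetic critical point. Section 5 concerns the antiferromagnetic region, and section 6 lists what remains open.

## 2. The critical polynomial

### 2.1. Loop form

Once its terminals are identified, a basis is a graph $B=(V,E)$ on a torus whose faces are discs. The couplings $v_e$ may depend on the edge. For $A\subseteq E$, let $r(A)\in\{0,1,2\}$ be the rank of the subgroup that the cycles of $A$ generate in the homology of the torus. Then $W(rD;B)$ is the sum of $q^{k(A)-1}\prod_{e\in A}v_e$ over the subsets with $r(A)=r$.

Thicken $(V,A)$ to a black region and colour the rest white. The two colours are separated by $\ell(A)$ loops [16].

We attach a sign $\varepsilon$ to any such coloured system of loops. If some loop is non-contractible, put $\varepsilon=0$. Otherwise exactly one region is not contained in a disc, and we put $\varepsilon=+1$ if it is black and $\varepsilon=-1$ if it is white. Thus $\varepsilon(A)=r(A)-1$.

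The Euler characteristic of the black region is

$$|V|-|A|=2k(A)-\ell(A)-2g,$$

where $g=1$ if $r(A)=2$ and $g=0$ otherwise. Put $\delta=\sqrt q$ and $x_e=v_e/\delta$. The weight of $A$ is then $\delta^{|V|-2+2g}\delta^{\ell(A)}\prod_{e\in A}x_e$. The factor $q$ in (3) compensates for the genus, so

$$P_B=\delta^{|V|}\sum_{A\subseteq E}\varepsilon(A)\,\delta^{\ell(A)}\prod_{e\in A}x_e.\tag{5}$$

We take $q\neq0$ throughout. Polynomial identities extend to $q=0$ by continuity.

### 2.2. Bases and cuts

The loops run on the medial graph of $B$. A *cut* is a simple non-contractible closed curve that avoids the medial vertices and crosses $2n>0$ medial edges. One side of a square basis with $n$ terminals per side is an example.

The crossing points divide the cut into gaps of alternating colour. We number the gaps modulo $2n$, with gap $0$ black. Opening the torus along the cut turns the loops of $A$ into a diagram $D_A$ on a cylinder. The transfer matrix of the basis is the formal sum

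$$\mathsf T_B=\sum_{A\subseteq E}\Big(\prod_{e\in A}x_e\Big)D_A.\tag{6}$$

Let $e_j$ be the Temperley–Lieb generator that joins the two points bordering gap $j$. Horizontal and vertical edges are added by

$$\mathsf H_i=1+x\,e_{2i+1},\qquad \mathsf V_i=x+e_{2i}.\tag{7}$$

A basis of $m$ identical rows has $\mathsf T_B=\mathsf T^m$, where $\mathsf T$ now builds one row. A twisted embedding multiplies this by a rotation through an even number of points.

## 3. Transfer matrix

### 3.1. Graded modules

A *diagram* from $N$ to $N'$ points, with $N$ and $N'$ even and possibly zero, is a system of disjoint curves on a cylinder. The curves join in pairs $N$ points at the bottom and $N'$ points at the top, and closed loops are allowed. A curve from bottom to top is a *through-line*.

Diagrams are taken up to isotopy fixing the boundary and are multiplied by stacking. A contractible loop may be replaced by a factor $\delta$. Non-contractible loops are kept.

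Each end has a reference gap $0$, which is the whole circle if that end has no points. A diagram is *even* or *odd* according to the number of curves crossed by a path between the two reference gaps. Parities add under stacking. The rotation $\Omega$ by one point is odd, and so is the diagram $f$ from $0$ to $0$ points consisting of one non-contractible loop.

A *graded module* $M$ is a family of finite-dimensional spaces $M_N=M_N^+\oplus M_N^-$ on which diagrams act compatibly with stacking. Even diagrams must preserve the two summands and odd diagrams must exchange them. Define the supertrace of an even operator and the index of $M$ by

$$\operatorname{str}X=\operatorname{tr}_{M^+_N}X-\operatorname{tr}_{M^-_N}X,\qquad \iota(M)=\dim M_0^+-\dim M_0^-.$$

Cyclicity of the ordinary trace gives

$$\operatorname{str}(XY)=\begin{cases}\ \ \operatorname{str}(YX)&\text{if $X$ and $Y$ are even},\\-\operatorname{str}(YX)&\text{if $X$ and $Y$ are odd}.\end{cases}\tag{8}$$

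In particular, the product of two commuting odd operators has supertrace zero.

### 3.2. The trace formula

**Theorem 1.** *For every basis, cut and graded module $M$, and for all complex couplings,*

$$\delta^{|V|}\operatorname{str}_{M}\mathsf T_B=\iota(M)\,P_B.\tag{9}$$

*Proof.* Let $D$ be an even diagram from $N$ to $N$ points. Glue its two ends to obtain a system $\bar D$ of loops on the torus, and colour the region of the reference gap black. By (5) and (6), it suffices to prove that

$$\operatorname{str}_M D=\iota(M)\,\varepsilon(\bar D)\,\delta^{\ell(\bar D)}.\tag{10}$$

We use induction on $N$. A contractible loop of $D$ contributes a factor $\delta$ to both sides and does not affect $\varepsilon$, so we may assume there is none.

Suppose first that $D$ has $N'<N$ through-lines. Cut the cylinder along a circle that meets each through-line once and meets nothing else. This gives $D=XY$, where $Y$ goes from $N$ to $N'$ points and $X$ goes back. The two factors have the same parity.

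The diagram $YX$ is even, acts on $N'$ points, and closes to the same loops as $D$. The colours of the two closures agree if $X$ is even and are exchanged if $X$ is odd. By (8), replacing $D$ by $YX$ therefore multiplies both sides of (10) by the same sign, and the induction hypothesis applies.

Suppose next that $D$ has $N$ through-lines. There are three cases.

- If $N>0$, then $D=\Omega^{2j}$ for some integer $j$. This is the product of the commuting odd diagrams $\Omega$ and $\Omega^{2j-1}$, so its supertrace vanishes. Its closure consists of non-contractible loops, so $\varepsilon=0$.
- If $N=0$ and $D=f^{2j}$ with $j\ge1$, both sides vanish for the same reasons.
- If $N=0$ and $D$ is empty, its closure is a black torus without loops. Both sides equal $\iota(M)$. ∎

### 3.3. Link states

Let $L_N$ be spanned by the diagrams from $0$ to $N$ points that have no closed loops, graded by their parity. Diagrams act by stacking, with the rule that a non-contractible loop gives zero.

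The space $L_0$ is spanned by the empty diagram, which is even, so $\iota(L)=1$. The space $L_{2n}$ has dimension $\binom{2n}{n}$, and $\Omega$ exchanges its two summands. Each summand therefore has dimension

$$d=\frac12\binom{2n}{n}.$$

In an even state the bottom of the cylinder lies in a black region, and in an odd state it lies in a white one. These are the *open* and *closed* states of [7]. Theorem 1 with $M=L$ is therefore (4).

For $m$ identical rows, write $\Lambda_{{\rm open},i}$ and $\Lambda_{{\rm closed},i}$ for the eigenvalues of one row, with algebraic multiplicity. Then

$$P_B=q^{|V|/2}\sum_{i=1}^{d}\left(\Lambda_{{\rm open},i}^{\,m}-\Lambda_{{\rm closed},i}^{\,m}\right).\tag{11}$$

As an example, take the square lattice with $n=1$, so that $\mathsf T=\mathsf V_0\mathsf H_0$. On the open state $e_1=\delta$ and $e_0=0$, and on the closed state these values are exchanged. Hence

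$$P_B=[v(1+v)]^m-(v+q)^m.$$

For $m=1$ this is $v^2-q$, and for $m=2$ it is $v^4+2v^3-2qv-q^2$. Both agree with direct enumeration.

The two traces in (4) are not the two terms of (3). For $m=1$ they give $v^2+v$ and $q+v$, whereas $W(2D;B)=v^2$ and $qW(0D;B)=q$. Only the differences agree.

### 3.4. Height states

At a Beraha number $q=B_p=4\cos^2(\pi/p)$, with $\delta=2\cos(\pi/p)$, there is also the restricted height module [17]. Its states assign heights in $\{1,\dots,p-1\}$ to the gaps, with adjacent heights differing by one. Put $S_h=\sin(\pi h/p)$. A cap acts by

$$(\dots,a,b,c,\dots)\longmapsto \mathbf 1_{a=c}\sqrt{S_b/S_a}\;(\dots,a,\dots),\tag{12}$$

a cup acts by the transpose, and $\Omega$ shifts the heights. In particular, $e_j/\delta$ is an orthogonal projector.

Call a state even if its reference gap has odd height. For even $p$ the index is $p/2-(p/2-1)=1$. Theorem 1 then extends the identity of [10] to every basis, and gives

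$$\operatorname{str}_L\mathsf T_B=\operatorname{str}_{\rm heights}\mathsf T_B\qquad(p\text{ even}).\tag{13}$$

## 4. Results

### 4.1. Computational cost

A diagonal entry in (4) is found by propagating one link state through the basis, one edge at a time. For square bases, the intermediate cuts cross a bounded number of additional medial edges, which multiplies the dimension by a constant.

Thus $P_B$ can be computed with $O(d)$ stored coefficients and $O(|E|d^2)$ arithmetic operations, in $2d$ independent runs. If the basis has translations along the cut, one run per orbit suffices.

The reduction is large. For the $4\times4$ kagome basis, the partitions used in [5] number $35\,357\,670$, while $d=35$. For the $7\times7$ basis, the largest in [6], the two-slice states number at least $2d^2=5\,889\,312$, while $d=1716$.

### 4.2. Solvable lattices

Draw finitely many closed straight lines on a flat torus, not all parallel and with no three through a point. Suppose that the faces can be coloured alternately black and white. Place a vertex in each black face and an edge through each crossing. This defines a basis $B$ whose medial graph is formed by the lines.

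Baxter's $Z$-invariant weights [18] are defined as follows. Orient the lines so that their angles with a fixed axis lie in $[0,\pi)$, and give each line $a$ a complex rapidity $u_a$. Write $\delta=2\cos\gamma$.

At a crossing of $a$ and $b$, where $b$ has the larger angle, put $u=u_b-u_a$. The smoothing that respects the orientations has weight $\sin(\gamma-u)$, and the other has weight $\sin u$. The coupling $x_e$ is the weight of the smoothing that joins the black faces, divided by the other weight.

**Theorem 2.** *For all complex $\gamma$ and all rapidities for which these couplings are finite, $P_B=0$.*

*Proof.* The crossing operators $\mathsf R_j(u)=\sin(\gamma-u)+e_j\sin u$ satisfy the Yang–Baxter and inversion relations [2]

$$\mathsf R_j(u')\mathsf R_{j+1}(u+u')\mathsf R_j(u)=\mathsf R_{j+1}(u)\mathsf R_j(u+u')\mathsf R_{j+1}(u'),$$

$$\mathsf R_j(u)\mathsf R_j(-u)=\sin(\gamma-u)\sin(\gamma+u).$$

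By continuity we may take the rapidities generic.

Regard a line $a$ of smallest angle as horizontal, and cut the torus just below it. Every line is then horizontal or directed upwards. Up to a scalar, $\mathsf T_B=X\mathsf t$, where $\mathsf t$ is the row of crossings along $a$. The operator $X$ is a product of crossings of upward lines, rows along other horizontal lines, and rotations. The row $\mathsf t$ is odd, since a vertical path through it crosses $a$ once. Hence $X$ is odd as well.

Now move $a$ upwards through $X$. It passes a crossing of two upward lines by the Yang–Baxter relation, and it passes a rotation by relabelling. It passes another horizontal line by Baxter's commutation argument: insert $\mathsf R(u)\mathsf R(-u)$ between the two rows and carry one factor round the cylinder.

Since all lines are closed, $a$ finally meets the same sequence of rapidities as at the start. Therefore $X\mathsf t=\mathsf tX$. By (8) the supertrace vanishes, and so does $P_B$. ∎

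The smallest bases of the triangular, hexagonal and checkerboard lattices have the polynomials [5, 19]

$$\begin{aligned}P_{\rm tri}&=v_1v_2v_3+v_1v_2+v_2v_3+v_3v_1-q,\\ P_{\rm hex}&=v_1v_2v_3-q(v_1+v_2+v_3)-q^2,\\ P_{\rm chk}&=v_4P_{\rm tri}+P_{\rm hex}.\end{aligned}$$

**Corollary.** *Each of these polynomials divides the critical polynomial of every basis of the same periodically weighted lattice. In particular, $(v^2-q)(v^2+4v+q)$ divides $P_B$ for every square-lattice basis made of checkerboard cells, with any embedding.*

*Proof.* The medial graph of the square lattice consists of two families of lines. Let the rapidities alternate with period two in each family. This assignment is invariant under the checkerboard translations, and its four kinds of crossing give the four couplings.

Three rapidity differences are independent. As they and $\gamma$ vary, $(q,v_1,v_2,v_3)$ covers an open subset of $\mathbb C^4$. By Theorem 2, both $P_{\rm chk}$ and $P_B$ vanish on this family.

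The polynomial $P_{\rm chk}$ is linear in $v_4$ with coprime coefficients, so it is irreducible. The family is therefore Zariski dense in its zero set, and $P_{\rm chk}$ divides $P_B$. Setting all $v_i=v$ turns $P_{\rm chk}$ into the left-hand side of (2).

For the other two lattices, use three families of lines with one rapidity each, and the two possible colourings. Two differences are independent, and each polynomial is linear in $v_3$ with coprime coefficients. The same argument applies. ∎

The restriction to checkerboard cells matters, since the two-edge basis of section 3.3 gives only $v^2-q$.

### 4.3. The ferromagnetic critical point

Let $G$ be a doubly periodic planar lattice divided into identical rows. Assume that each row is a connected strip whose top and bottom terminals are distinct, as for the square bases of [5]. Let $\mathsf T$ build one row of a cylinder with $n$ terminals.

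**Theorem 3.** *Let $q\ge1$ and $v>0$.*

1. *The matrices $\mathsf T_{\rm open}$ and $\mathsf T_{\rm closed}$ have simple positive eigenvalues $\Lambda_{\rm open}$ and $\Lambda_{\rm closed}$ that strictly exceed their other eigenvalues in modulus.*
2. *The equation $\Lambda_{\rm open}=\Lambda_{\rm closed}$ has a unique positive solution $v_n$. The polynomial of the $n\times m$ basis has a unique positive root $v_{n,m}$, and $|v_{n,m}-v_n|\le C_n\theta_n^{\,m}$ for some $\theta_n<1$.*
3. *As $n\to\infty$, $v_n$ tends to the critical point $v_c$ of $G$.*

The exponential rate in part 2 comes from the equal amplitudes in (11). Unequal amplitudes would typically shift the root by order $1/m$.

We use the FKG inequality and the standard comparisons in $v$ and in the boundary conditions [20]. Part 3 is a routine consequence of two results of Duminil-Copin, Raoufi and Tassion [21], valid for $q\ge1$:

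- For $v<v_c$, the centre of a wired ball of large radius $R$ is connected to its boundary with probability at most $e^{-cR}$.
- The critical points of $G$ and its dual satisfy $v_c(G)\,v_c(G^*)=q$.

*Proof of part 1.* The matrices are non-negative. A row with all edges present sends every open state to a positive multiple of the state $w_+$ in which all terminals are connected. So the block of $\mathsf T_{\rm open}$ on the states reachable from $w_+$ is primitive. Let $Q$ be the diagonal block on the remaining states.

Start from any open state. A configuration of $m$ rows contributes to $\mathsf T_{\rm open}^m$ exactly when the black region containing the bottom reaches the top. This event is increasing. Up to normalisation and factors bounded in $m$, the contribution of a configuration is its random-cluster weight.

Conditionally on this event and on the other rows, any given row is therefore full with probability at least some $c>0$. Configurations contributing to $Q^m$ have no full row, so

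$$\|Q^m\|\le C(1-c)^m\|\mathsf T_{\rm open}^m\|.$$

The spectral radius is thus attained only on the primitive block, and the Perron–Frobenius theorem applies. For the closed sector, use empty rows and the state in which all terminals are isolated.

*Proof of part 2.* Let $\phi_m$ be the free random-cluster measure on a cylinder of $m$ rows. Let $\mathcal U$ be the event that a cluster joins the two ends, and $\mathcal D$ the event that no cluster winds round the cylinder. The description above gives

$$\frac{\Lambda_{\rm open}}{\Lambda_{\rm closed}}=\lim_{m\to\infty}\left(\frac{\phi_m(\mathcal U)}{\phi_m(\mathcal D)}\right)^{1/m}.\tag{14}$$

Since $\mathcal U$ is increasing and $\mathcal D$ is decreasing, this ratio is non-decreasing in $v$. The event $\mathcal U$ needs a present edge in every row, and $\mathcal D$ needs an absent one. Comparison with independent percolation shows that the ratio tends to $0$ as $v\to0$ and to $\infty$ as $v\to\infty$. It is analytic by part 1, so it increases strictly and $v_n$ is unique.

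Likewise, $W(2D;B)/W(0D;B)$ is a non-decreasing rational function of $v>0$ that runs from $0$ to $\infty$. Hence $v_{n,m}$ is unique.

By (11) and part 1, uniformly near $v_n$ and for some $\theta<1$,

$$q^{-|V|/2}P_B=\Lambda_{\rm open}^m\big(1+O(\theta^m)\big)-\Lambda_{\rm closed}^m\big(1+O(\theta^m)\big).$$

The function $\log(\Lambda_{\rm open}/\Lambda_{\rm closed})$ has a zero of some finite order $j$ at $v_n$. So for large $C$ and $m$, the polynomial changes sign between $v_n-C\theta^{m/j}$ and $v_n+C\theta^{m/j}$.

*Proof of part 3.* Fix $v<v_c$. Take $R=\lfloor\eta n\rfloor$, with $\eta$ so small that balls of radius $R$ in $G$ embed in the cylinder. Let $\mathcal A_y$ be the event that the vertex $y$ is connected to distance $R$. Given the edges outside the ball around $y$, its probability is at most $e^{-cR}$.

If no $\mathcal A_y$ occurs, then $\mathcal D$ does. The FKG inequality gives $\phi_m(\mathcal D)\ge(1-e^{-cR})^{Cnm}$.

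For large $m$, on $\mathcal U$ every cut between rows contains a vertex $y$ for which $\mathcal A_y$ occurs. Cuts $CR$ rows apart have disjoint balls, so $\phi_m(\mathcal U)\le(ne^{-cR})^{\lfloor m/(CR)\rfloor}$. By (14),

$$\log\frac{\Lambda_{\rm open}}{\Lambda_{\rm closed}}\le\frac{\log n-cR}{CR}+2Cne^{-cR}.$$

This is negative for large $n$, so $v_n>v$.

If $v>v_c$, the dual coupling $q/v$ is subcritical on $G^*$. Duality exchanges $\mathcal U$ and $\mathcal D$, and the boundary conditions at the two ends do not affect (14). The same argument gives $v_n<v$ for large $n$. ∎

## 5. Phase diagrams

For $v<0$, the computed roots of $P_B$ form vertical rays near even Beraha numbers, inside the Berker–Kadanoff phase [22]. In [5] it is conjectured that the square and $(4,8^2)$ lattices have such rays at all of $B_4,B_6,B_8,\dots$. We prove a version of this for the eigenvalue criterion, which (11) shows to be the relevant one for negative couplings too.

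For even $n$, both lattices are built by

$$\mathsf T=\prod_{i\text{ even}}\mathsf B_i\prod_{i\text{ odd}}\mathsf B_i,\tag{15}$$

with $\mathsf B_i=\mathsf H_i\mathsf V_i\mathsf V_{i+1}\mathsf H_i$ for the square lattice and $\mathsf B_i=(\mathsf H_i\mathsf V_i\mathsf V_{i+1})^2$ for the $(4,8^2)$ lattice [5].

**Theorem 4.** *Let $p\ge4$ be even, $q=B_p$ and $-2<v<-q/2$. On either lattice, for all sufficiently large even $n$, the matrices $\mathsf T_{\rm open}$ and $\mathsf T_{\rm closed}$ have the same eigenvalues of largest modulus, with the same multiplicities.*

Divide each $\mathsf V_i$ by $x$ and call the resulting transfer matrix $\hat{\mathsf T}$. Its factors have the form $1+w\,e_j/\delta$, with $w=v$ or $w=q/v$. Since $q\ge2$, both values lie in $(-2,-1)$. The proof compares $\hat{\mathsf T}$ on height states and on link states.

### 5.1. Upper bound on height states

On height states, each factor is a contraction that preserves the norm only of vectors killed by its generator $e_j$.

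Take an interval $I$ of $p$ consecutive indices. Let $X_I$ be the normalised product (15) restricted to $i\in I$. It contains each of $2p+1$ consecutive generators, and acts on walks of $2p+2$ steps with fixed end heights. We claim that $\|X_I\|<1$.

Suppose that $\|X_I\varphi\|=\|\varphi\|$. Then every factor in turn preserves the norm, so all these generators kill $\varphi$. By (12),

$$\sqrt{S_{a+1}}\;\varphi(\dots,a,a+1,a,\dots)+\sqrt{S_{a-1}}\;\varphi(\dots,a,a-1,a,\dots)=0,$$

where terms with height $0$ or $p$ are absent.

A walk without an interior local maximum is a descent followed by an ascent, so it has at most $2p-4$ steps. Each of our walks therefore has such a maximum. Its coefficient is then either zero, when $a=1$, or a multiple of the coefficient of a lower walk. Induction on the sum of the heights gives $\varphi=0$.

There are finitely many choices of end heights, so $\|X_I\|\le\theta$ for some $\theta<1$ independent of $n$.

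Choose $\lfloor n/(p+1)\rfloor$ such intervals, with an unused index between neighbours. Then $\hat{\mathsf T}=Y\big(\prod_I X_I\big)Y'$, where $Y$ and $Y'$ are contractions formed from the remaining even and odd blocks. Once the heights outside the intervals are fixed, the middle factor is a tensor product. Hence

$$\|\hat{\mathsf T}\|_{\rm heights}\le\theta^{\lfloor n/(p+1)\rfloor}.\tag{16}$$

### 5.2. Lower bound on link states

We use a case of the homomorphisms between standard modules constructed by Graham and Lehrer [13, Theorem 3.4]:

> If $\delta=2\cos\gamma$ and $\cos(n'\gamma)=0$, then $L_{2n'}$ contains a vector $\psi\ne0$ that is killed by every diagram with fewer than $2n'$ through-lines.

For example, when $q=2$ and $n'=2$, one can take $\psi=w_1+w_2-\sqrt2\,w_+$, where $w_1,w_2,w_+$ are the three open states.

For $n\ge p/2$, let $n'$ be the largest integer not exceeding $n$ with $n'\equiv p/2\pmod p$. Then $\cos(n'\pi/p)=0$ and $s=n-n'<p$.

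Let $K\subseteq L_{2n}$ be spanned by the vectors $D\psi$, over all diagrams $D$ from $2n'$ to $2n$ points. This subspace is invariant. It is non-zero because adding cups is injective.

A product of $s+1$ distinct generators $e_j$ with even $j$ has fewer than $2n'$ through-lines, so it vanishes on $K$. The idempotents $e_j/\delta$ with even $j$ commute, and at most $s$ of them equal $1$ on any joint eigenvector. Their ranks on $K$ thus sum to at most $s\dim K$. The same holds for odd $j$.

Put $\kappa=\min(|1+v|,|1+q/v|)$, so that $0<\kappa<1$. A factor $1+w\,e_j/\delta$ has determinant $(1+w)^{\operatorname{rank}e_j}$, and each generator occurs at most four times in (15). Therefore

$$|\det\nolimits_K\hat{\mathsf T}|\ge\kappa^{8s\dim K}.$$

It follows that $\hat{\mathsf T}$ has an eigenvalue on $L_{2n}$ of modulus at least $\kappa^{8p}$, a bound independent of $n$.

### 5.3. Comparison

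By (13), the supertraces of $\hat{\mathsf T}^m$ on link states and on height states agree for all $m\ge1$. The sequences $(\lambda^m)_{m\ge1}$ are linearly independent for distinct non-zero $\lambda$. So every eigenvalue whose modulus exceeds the bound (16) has the same multiplicity in the open and closed sectors.

For large $n$ that bound is smaller than $\kappa^{8p}$. The eigenvalues of largest modulus are then among those that coincide. This proves Theorem 4. ∎

## 6. Discussion

The critical polynomial is the supertrace of the transfer matrix in any graded module of index one. Link states give such a module for every $q$, so every finite basis can be treated in the state space of the eigenvalue method. Since (10) holds diagram by diagram, the formula also covers planar multi-spin interactions, including site percolation.

The results have three limitations. First, the exponential gain is in memory. The running time for an exact $n\times n$ polynomial is still $16^n$ up to powers of $n$, and we report no new numerical estimates.

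Second, Theorem 4 covers only the part $-2<v<-q/2$ of each ray, and it concerns eigenvalues. To deduce that real roots of $P_B$ converge to these segments, one would need to show that the coinciding eigenvalues cross as $q$ passes through $B_p$. We have not proved this.

Third, Theorem 3 gives no rate of convergence in $n$, so the high accuracy of small bases is not explained here. Theorem 2 suggests where to look. On solvable lattices the supertrace vanishes because an odd operator commutes with the transfer matrix. An approximately commuting odd operator on an unsolved lattice could account for the observed near-cancellation.
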